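# The exact sampling rate–distortion function of noiseless compressed sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reeves and Gastpar gave a lower bound on the number of noiseless linear samples needed to recover approximately the support of a random sparse vector. We determine the optimal sampling rate exactly, with a strong converse, for every finite-variance law of the nonzero entries. The rate is the smaller of two quantities: the slope of the convex envelope of a scalar mutual information, and a Hausdorff-type dimension of the source. The first is the zero-noise limit of the replica prediction. We show that this prediction is correct for all mixtures of discrete and absolutely continuous laws, and false for some singular laws.

## 1. The problem and previous results

Fix $\Omega\in(0,1)$ and a law $F$ on $\mathbb R$ with finite variance and no atom at $0$. The vector $U\in\mathbb R^n$ has a uniformly random support $S$ of size $k=\lfloor\Omega n\rfloor$, and its nonzero entries are i.i.d. with law $F$. The decoder sees $(A,B,ABU)$. Here $B$ is a Haar orthogonal matrix, $A$ is a $\lceil\rho n\rceil\times n$ sampling matrix of our choice, and $A,B,U$ are independent.

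The *sampling rate–distortion function* $\rho^*(\alpha)$, for $\alpha\in[0,1]$, is the infimum of the rates $\rho$ at which some scheme achieves
$$\Pr\{|S\triangle\hat S|>\alpha k\}\to0 .$$

Logarithms are natural unless marked otherwise, and $H_b$ is the binary entropy. The main theorem of Reeves and Gastpar [1] says that a rate $\rho<\Omega$ is not achievable if
$$\frac\rho2\log\frac{(1-\rho)^{1-1/\rho}}{\theta\,(1-\rho/\Omega)^{1-\Omega/\rho}}<H_b(\Omega)-H_b(\alpha\Omega). \tag{1}$$
Here $\theta\in[0,1]$ is a normalized entropy power of $F$. It is $1$ for a centered Gaussian. It is $0$ when $F$ has no density, and then the bound is empty.

The strongest later results that I know are the following.

- **Bounds for support recovery.** For a closely related distortion, Reeves and Gastpar strengthened (1) by a genie argument and extended it to laws with a continuous component [2]. They also proved upper bounds using linear estimators and approximate message passing [3]. These bounds do not match in general. The analyses of Bayesian estimators in [3,4] assume replica symmetry.
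- **Lossless recovery.** For discrete–continuous mixtures, Wu and Verdú showed that the threshold for recovering the whole vector is the Rényi information dimension [5]. Sufficient conditions in terms of fractal dimensions appear in [6,7].
- **Positive noise.** The replica formulas of Tanaka and of Guo and Verdú [8], for mutual information and mean squared error, were proved by Reeves and Pfister [9], by Barbier, Macris, Dia and Krzakala [10], and for general priors by Barbier, Krzakala, Macris, Miolane and Zdeborová [11]. The theorem of [11] requires positive noise or discrete outputs, so it excludes noiseless linear samples. Sáenz and Sur study posterior marginals in generalized linear models [12].

A converse at positive noise does not imply a converse at zero noise. Indeed, Proposition 4 below shows that the zero-noise and large-$n$ limits need not commute.

## 2. New results

Let $P$ be a law on $\mathbb R$ with finite positive variance. For the problem above, $P=(1-\Omega)\delta_0+\Omega F$.

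**The scalar channel.** Let $X_0\sim P$ and $N\sim\mathcal N(0,1)$ be independent, and put
$$Z_s=\sqrt s\,X_0+N,\qquad i(s)=I(X_0;Z_s),\qquad \Phi_\rho(s)=i(s)-\frac\rho2\log s .$$
The function $i$ is increasing, concave and continuously differentiable, with $2i'(s)=\operatorname{mmse}(s):=\mathbb E\operatorname{Var}(X_0\mid Z_s)$ [13]. Let $J(t)=2i(e^t)$, let $J^c$ be its greatest convex minorant on $\mathbb R$, and define
$$R(s)=(J^c)'(\log s).$$
Where $J$ touches $J^c$, this is $s\operatorname{mmse}(s)$.

**Two dimensions.** The lower information dimension is $d_I=\liminf_{s\to\infty}2i(s)/\log s$. Let $Q_j(x)$ be the half-open dyadic cube of side $2^{-j}$ containing $x$. For $X\sim P^n$, put
$$D_n=\liminf_{j\to\infty}\frac{-\log_2P^n(Q_j(X))}{j},\qquad d_*=\sup_n\frac{\mathbb E D_n}{n}.$$

**The scalar test.** For $P=(1-\Omega)\delta_0+\Omega F$, let $e(s)$ be the minimal error probability in deciding from $Z_s$ whether $X_0=0$. Put $\alpha_0=\min\{1,(1-\Omega)/\Omega\}$. For $0<\alpha<\alpha_0$, the equation $e(s)=\alpha\Omega$ has a unique solution $s_\alpha$ (Lemma 6).

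**Theorem 1.** *For every $\Omega$ and $F$,*
$$\boxed{\ \rho^*(\alpha)=\min\{R(s_\alpha),\,d_*\}\quad(0<\alpha<\alpha_0),\qquad \rho^*(0)=d_*.\ }$$
*At every rate below $\rho^*(\alpha)$, the failure probability of every scheme tends to $1$.*

If $\alpha>\alpha_0$ or $\alpha=1$, the empty or the full set gives $\rho^*(\alpha)=0$. The only value not treated is $\alpha=\alpha_0$ when $\Omega>1/2$, where the success of the full set depends on the rounding of $k$.

Theorem 1 follows from a result for general losses. From now on, $G$ is an $m\times n$ matrix with i.i.d. $\mathcal N(0,1/n)$ entries, $m/n\to\rho>0$, and $Y=GX$, where $X\sim P^n$ is independent of $G$. *Small side information* means a sequence of discrete variables $V=V_n$, jointly distributed with $(X,G)$, with $H(V_n)=o(n)$.

**Theorem 2.** *Let $P$ have finite positive variance.*

*(a) If $\rho>d_*$, then $X$ can be recovered exactly from $(G,Y)$ with probability tending to $1$.*

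*(b) Suppose that $\rho<d_*$ and that $\Phi_\rho$ has a unique minimizer $s$. Uniqueness fails for at most countably many $\rho$. Let $\ell(x,a)$ be a bounded measurable loss with finitely many actions $a$, and let $r_*=\min_{a(\cdot)}\mathbb E\,\ell(X_0,a(Z_s))$.*

*Then the average loss of the coordinatewise Bayes rule converges to $r_*$ in probability. Every estimator $(a_1,\dots,a_n)$, even with small side information, satisfies*
$$\Pr\Big\{\frac1n\sum_i\ell(X_i,a_i)\le r_*-\gamma\Big\}\to0\qquad\text{for all }\gamma>0 .$$

**Corollary 3.** *Let $0<\alpha<\alpha_0$.*

*(a) If $F$ is a mixture of a discrete and an absolutely continuous law, then $\rho^*(\alpha)=R(s_\alpha)$.*

*(b) If $F$ has a density, then $\rho^*(\alpha)=\Omega$ if and only if $\Phi_\Omega$ has a global minimizer in $(0,s_\alpha]$.*

*(c) If $F=\mathcal N(0,1)$ and $\Omega<1/2$, then $\rho^*(\alpha)\asymp1/\log\frac1{1-\alpha}$ as $\alpha\uparrow1$. The lower bound given by (1) is only $O(\sqrt{1-\alpha})$.*

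Part (b) says exactly when knowledge of $F$ saves no samples. Only a sufficient condition was given in [1].

**Proposition 4.** *For each $p\in(0,1)$ there is a law $F$ on $[1,2]$ with $d_*=0$ and $d_I\ge p\Omega$. For this law $\rho^*\equiv0$, although $R(s_\alpha)>0$ for all $0<\alpha<\alpha_0$.*

We use the positive-noise entropy formula of [11] as a black box. The new steps are the removal of the noise (Section 5) and the passage from entropies to losses with high probability (Section 6).

## 3. Preliminaries

**Lemma 5.**

*(a) We have $0\le d_*\le d_I\le1$. If $P$ is a mixture of a discrete and an absolutely continuous law, both dimensions equal the mass of the absolutely continuous part.*

*(b) $D_n/n\to d_*$ in probability.*

*(c) If $0<d<d_*$, there are a constant $C$ and Borel sets $K_n\subset\{|x|^2\le Cn\}$ with $P^n(K_n)\to1$ and*
$$P^n\{x\in K_n:|x-z|^2\le tn\}\le C^nt^{dn/2}\qquad(z\in\mathbb R^n,\ t>0).$$

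*Proof.* (a) Put $f_j(x)=-j^{-1}\log_2P(Q_j(x))$ and $q_j=\lfloor2^jX_0\rfloor$. Then
$$j\log2\cdot\mathbb Ef_j(X_0)=H(q_j)\le H(q_0)+j\log2,$$
and $H(q_0)<\infty$.

The information $I(X_0;Z_{4^j}\mid q_j)$ is bounded in $j$, because $2^jX_0$ lies in a unit interval given $q_j$. So is $H(q_j\mid Z_{4^j})$, because the integer $q_j-\lfloor Z_{4^j}\rfloor$ has bounded second moment. Hence $i(4^j)=H(q_j)+O(1)$, and $d_I=\liminf_j\mathbb Ef_j(X_0)\le1$. Since $D_n=\liminf_j\sum_if_j(X_i)$, Fatou's lemma gives $d_*\le d_I$.

Each unit interval has $2^j$ dyadic subintervals, so
$$\Pr\{jf_j(X_0)>-\log_2P(Q_0(X_0))+j+u\}\le2^{-u}.$$
Thus $\mathbb E(f_j(X_0)-1)_+\to0$. Consequently, if $f_j(X_0)$ converges almost surely, both $d_*$ and $d_I$ equal the mean of its limit. For a mixture, the limit is $0$ at atoms. By Lebesgue differentiation, it is $1$ at almost every point of the absolutely continuous part.

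(b) The processes $D_n$ and $D_{n,l}=\inf_{j\ge l}\sum_{i\le n}f_j(X_i)$ are nonnegative and superadditive in $n$, with means at most $n$. Kingman's ergodic theorem gives, almost surely,
$$D_n/n\to d_*,\qquad D_{n,l}/n\to d_l:=\sup_n\mathbb ED_{n,l}/n .$$

(c) By monotone convergence, $\sup_ld_l=d_*$. Choose $l$ with $d_l>d$. Let $K_n$ consist of the points $x$ with $|x|^2\le(\mathbb EX_0^2+1)n$ and $P^n(Q_j(x))\le2^{-jdn}$ for all $j\ge l$. Then $P^n(K_n)\to1$.

For $t\le4^{-l}$, choose $j\ge l$ with $2^{-j-1}<\sqrt t\le2^{-j}$. The cubes of side $2^{-j}$ meeting a ball of radius $\sqrt{tn}$ lie in a ball of radius $2^{1-j}\sqrt n$. Comparing volumes, there are at most $(2\sqrt{2\pi e})^n\le9^n$ of them. This gives the bound $18^nt^{dn/2}$. For $t>4^{-l}$ the claim is trivial once $C\ge2^l$. ∎

**Lemma 6.**

*(a) The function $R$ is well defined, continuous and nondecreasing, and $0\le R\le d_I$. Every global minimizer $s$ of $\Phi_\rho$ satisfies $R(s)=\rho$.*

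*(b) For $0<\rho<d_I$, the function $\Phi_\rho$ tends to $\infty$ at $0$ and at $\infty$. Its minimizer is unique for all but countably many such $\rho$.*

*(c) If $d_I>0$, then $R(s)\asymp s$ as $s\downarrow0$. In particular, $R>0$.*

*(d) The function $e$ is positive, continuous and nonincreasing, with $e(0)=\alpha_0\Omega$ and $e(\infty)=0$. It is strictly decreasing wherever it is below $e(0)$.*

*Proof.* (a) We have $0\le J^c\le J$. Where $J^c<J$, the minorant is locally affine. At a contact point it lies between a supporting line and the differentiable function $J$. So $J^c$ is differentiable, and its derivative is continuous and nondecreasing. The derivative is nonnegative because $J^c(-\infty)=0$. Tangents of $J^c$ lie below $J$, so $R\le d_I$. If $s$ minimizes $\Phi_\rho$, a line of slope $\rho$ supports $J$, and hence $J^c$, at $\log s$.

(b) The limits follow from $i\ge0$ and the definition of $d_I$. A monotone function takes only countably many values more than once, so uniqueness follows from (a).

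(c) Concavity of $i$ and $d_I>0$ give $J(t)\ge c\log(1+e^t)$ for some $c>0$. This minorant is convex, so
$$c\log(1+e^t)\le J^c(t)\le\operatorname{Var}(X_0)e^t .$$
Now use $(J^c(t)-J^c(t-u))/u\le R(e^t)\le J^c(t+1)$ with a large fixed $u$.

(d) The two conditional densities of $Z_s$ are positive and depend continuously on $s$ in $L^1$. The test $|Z_s|>s^{1/4}$ shows that $e(\infty)=0$. For $s<s'$, we obtain $Z_s$ from $Z_{s'}$ by scaling and adding Gaussian noise, so $e(s')\le e(s)$.

If $e(s)<e(0)$, the optimal test at $s$ is not almost everywhere constant. The test it induces at $s'$ therefore takes both decisions with positive probability at every observation. Such a test is optimal only if $e(s')=1/2$, which is impossible. ∎

## 4. Positive noise, with labels

Let $W\sim\mathcal N(0,I_m)$ be independent of everything else, and put
$$Y_\Delta=GX+\sqrt\Delta\,W,\qquad \psi_\Delta(s)=\frac\rho2\log\frac{2\pi\rho}s+\frac{s\Delta}2 .$$
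We use the following special case of [11, Theorem 1], written with $z=\mathbb EX_0^2-q$ in place of the overlap $q$.

> If $P$ has bounded support and is not a point mass, and $\Delta>0$, then
> $$\frac1nh(Y_\Delta\mid G)\to\inf_{0\le z\le\mathbb EX_0^2}\ \sup_{r\ge0}\Big\{i(r)-\frac{rz}2+\frac\rho2\log\big(2\pi e(\Delta+z)\big)\Big\}. \tag{2}$$

By *labels* we mean variables $L_i\in\{1,\dots,q\}$ such that the pairs $(X_i,L_i)$ are i.i.d. and independent of $(G,W)$. In the scalar channel, $L_0$ is the label of $X_0$.

**Lemma 7.** *For any labels and any $\Delta>0$,*
$$\frac1nh(Y_\Delta\mid G,L)\to\min_{s>0}\{i(s)-I(L_0;Z_s)+\psi_\Delta(s)\}.$$

*Proof.* **No labels, bounded support.** We have
$$\frac\rho2\log(2\pi e(\Delta+z))=\min_{s>0}\Big\{\psi_\Delta(s)+\frac{sz}2\Big\}.$$
By concavity of $i$, we also have $\inf_z\sup_r\{i(r)+(s-r)z/2\}=i(s)$, attained at $z=\operatorname{mmse}(s)$. So the limit in (2) is $\min(i+\psi_\Delta)$.

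**No labels, finite variance.** Let $\xi,\xi'\in\mathbb R^m$ be square-integrable, with $(\xi,\xi')$ independent of $W$. For $0<\beta<1$,
$$|h(\xi+\sqrt\Delta W)-h(\xi'+\sqrt\Delta W)|\le\frac m2\log\frac1{1-\beta}+\frac{\mathbb E|\xi-\xi'|^2}{2\beta\Delta}. \tag{3}$$
To see this, split the noise into independent parts $W_1,W_2$ with variances $(1-\beta)\Delta$ and $\beta\Delta$. Then
$$I(\xi;\xi+W_1+W_2)\le I(\xi';\xi'+W_1)+I(\xi-\xi';\xi-\xi'+W_2).$$
The first term on the right is at most $h(\xi'+\sqrt\Delta W)-h(W_1)$. The second is at most $\mathbb E|\xi-\xi'|^2/(2\beta\Delta)$. Symmetry gives (3).

Apply (3), conditionally on $G$, to $X$ and its coordinatewise truncation. It shows that $h(Y_\Delta\mid G)/n$ is approximated uniformly in $n$. Applied to the scalar channel, it shows that $i$ is approximated uniformly on bounded intervals. All minimizers lie in $(0,\rho/\Delta]$, so the formula extends to finite variance.

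**Labels.** Apply this formula to the signal $X+bL$, with $b$ large. Its observation is $Y^b=Y_\Delta+bGL$, and we write $i_b$ for its scalar information. The chain rule gives
$$h(Y^b\mid G)=h(Y_\Delta\mid G,L)+nH(L_0)-H(L\mid G,Y^b),$$
$$i_b(s)=i(s)-I(L_0;Z_s)+H(L_0)-H(L_0\mid Z_s+b\sqrt sL_0).$$
The last entropy is nonincreasing in $s$ and tends to $0$ as $b\to\infty$ for each $s>0$. Also $\psi_\Delta(0+)=\infty$. So $\min(i_b+\psi_\Delta)-H(L_0)$ converges to the claimed limit. It remains to prove that
$$\lim_{b\to\infty}\limsup_n\frac1nH(L\mid G,Y^b)=0 .$$

For a suitable $C$, we have $|Y_\Delta|\le C\sqrt n$ with probability tending to $1$. On this event, a label vector $l$ minimizing $|Y^b-bGl|$ satisfies $|G(l-L)|\le2C\sqrt n/b$. Given $L$, a fixed $l$ differing from $L$ in at least $\beta n$ places satisfies this inequality with probability at most $(C'/(b\sqrt\beta))^m$. For large $b$, a union bound over the $q^n$ vectors excludes all such $l$. Since $\beta>0$ is arbitrary, Fano's inequality finishes the proof. ∎

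## 5. Removing the noise

The idea is that a small independent part of $G$ acts as noise between any two signals that are far apart. Close pairs are controlled by an energy estimate, as in Kaufman's proof of Marstrand's projection theorem [14]. The next lemma does not assume independent coordinates.

**Lemma 8.** *Fix $d>\rho$ and $C\ge1$. For each $n$, let $(X,L)$ be any pair independent of $(G,W)$, with $L$ finite-valued and $|X|^2\le Cn$. Let $X'$ be a conditionally independent copy of $X$ given $L$, and assume that*
$$\Pr\{|X-X'|^2\le tn\}\le C^nt^{dn/2}\qquad(t>0). \tag{4}$$
*Then $h_n(\Delta)=h(GX+\sqrt\Delta W\mid G,L)$ satisfies*
$$\lim_{\Delta\downarrow0}\ \limsup_{n\to\infty}\ \sup_{0<\delta\le\Delta}\frac{h_n(\Delta)-h_n(\delta)}n=0 .$$

*Proof.* Let $\varphi_a$ be the density of $\mathcal N(0,aI_m)$, let $\mu_L$ be the law of $X$ given $L$, and put $v(x)=|X-x|^2/n$. Fix $\tau\in(0,1)$ and let $\delta\le\Delta\le1$. We have
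$$-h_n(\delta)=\mathbb E\log\int\varphi_\delta\big(G(X-x)+\sqrt\delta W\big)\,\mu_L(dx).$$
Write $G=(G_1+\sqrt\tau G_2)/\sqrt{1+\tau}$, where $G_1,G_2$ are independent copies of $G$. Jensen's inequality in $(G_2,W)$ gives
$$-h_n(\delta)\le\frac{m\tau}2+\mathbb E\log\int\varphi_{a(x)}\big(G_1(X-x)\big)\,\mu_L(dx),\qquad a(x)=\tau v(x)+2\delta(1+\tau). \tag{5}$$

**Close pairs.** Put $\kappa=1+\rho(C+\log2\pi)/2$. For $t\in(0,1)$, the part of the integral in (5) over $\{v<t\}$ is at most
$$\Theta=\int_{v<t}(2\pi\tau v(x))^{-m/2}\,\mu_L(dx).$$
Split this region into the shells $t2^{-j-1}\le v<t2^{-j}$ and use (4). For large $n$,
$$\mathbb E\Theta\le\sum_{j\ge0}(\pi\tau t2^{-j})^{-m/2}C^n(t2^{-j})^{dn/2}\le2C^n(\pi\tau)^{-m/2}t^{(dn-m)/2}.$$
Since $d>\rho$, we can fix $t$, independently of $n,\delta,\Delta$, so that $\mathbb E\Theta\le e^{-\kappa n}$ for large $n$.

**Distant pairs.** If $v(x)\ge t$, then $a(x)\in[\tau t,4C+4]$. Put $a_j=\tau te^{j/m}$ for $0\le j\le M$, where $M=O(n)$ and $a_M\ge4C+4$. Every $a$ in this interval satisfies $\varphi_a\le\sqrt e\,\varphi_{a_j}$ for some $j$. Define the probability density
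$$g(y)=\frac1{M+2}\Big[\varphi_1(y)+\sum_{j=0}^M\int\varphi_{a_j}(y-G_1x)\,\mu_L(dx)\Big].$$
It depends only on $(G_1,L)$. With $\zeta=-\log\varphi_1(G_1X)$, the whole integral in (5) is at most
$$\Theta+2(M+2)g(G_1X)\le2(M+2)\,g(G_1X)\,(1+\Theta e^\zeta).$$
The variable $|G_1X|^2$ is stochastically dominated by $C\chi_m^2$. Hence
$$\mathbb E\log(1+\Theta e^\zeta)\le\log(1+e^{\kappa n}\mathbb E\Theta)+\mathbb E(\zeta-\kappa n)_+=O(\sqrt n).$$
Therefore, uniformly in $\delta$,
$$-h_n(\delta)\le\frac{m\tau}2+\mathbb E\log g(G_1X)+O(\sqrt n). \tag{6}$$

**Comparison with noise $\Delta$.** The density $g$ is a mixture of Gaussians with variances at least $\tau t$. Mixtures of log-convex functions are log-convex, so $\log g(y)+|y|^2/(2\tau t)$ is convex. Jensen's inequality and then the nonnegativity of relative entropy give
$$\mathbb E\log g(G_1X)\le\mathbb E\log g(G_1X+\sqrt\Delta W)+\frac{m\Delta}{2\tau t}\le-h_n(\Delta)+\frac{m\Delta}{2\tau t}.$$
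Together with (6), this yields
$$0\le h_n(\Delta)-h_n(\delta)\le\frac{m\tau}2+\frac{m\Delta}{2\tau t}+O(\sqrt n).$$
Divide by $n$ and let $n\to\infty$, then $\Delta\to0$, then $\tau\to0$. ∎

We return to $X\sim P^n$.

**Proposition 9.** *If $0<\rho<d_*$, then for any labels,*
$$\frac1nI(L;Y\mid G)\to\min_{s>0}\Phi_\rho(s)-\min_{s>0}\{\Phi_\rho(s)-I(L_0;Z_s)\}. \tag{7}$$

*Proof.* By Lemmas 6(b) and 7, for every $0<\rho<d_I$ the right side of (7) equals
$$\lim_{\Delta\downarrow0}\lim_n\frac1nI(L;Y_\Delta\mid G). \tag{8}$$
Data processing gives $I(L;Y_\Delta\mid G)\le I(L;Y\mid G)$. We must show that the gap is small.

Take $d\in(\rho,d_*)$ and the sets $K_n$ of Lemma 5(c). A tilde denotes conditioning on $X\in K_n$. Conditioning on an indicator changes a mutual information by at most $\log2$, and all the informations here lie in $[0,n\log q]$. So, for all $\Delta\ge0$,
$$|I(L;Y_\Delta\mid G)-\tilde I(L;Y_\Delta\mid G)|\le\log2+P^n(K_n^c)\,n\log q=o(n). \tag{9}$$

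Under the conditioned law, let $\tilde\mu$ be the law of $X$, let $\tilde p_l$ be the probability of $L=l$, and let $\tilde\mu_l$ be the law of $X$ given $L=l$. Since $\tilde p_l\tilde\mu_l\le\tilde\mu$, the probability in (4) is
$$\sum_l\int\tilde p_l\,\tilde\mu_l\{x:|x-z|^2\le tn\}\,\tilde\mu_l(dz)\le\frac{q^nC^nt^{dn/2}}{P^n(K_n)}.$$
Thus Lemma 8 applies to the conditioned law, with a larger constant.

For $0<\delta\le\Delta$ we have $\tilde h(Y_\delta\mid G)\le\tilde h(Y_\Delta\mid G)$, and so
$$\tilde I(L;Y_\delta\mid G)-\tilde I(L;Y_\Delta\mid G)\le\tilde h(Y_\Delta\mid G,L)-\tilde h(Y_\delta\mid G,L).$$
At fixed $n$, lower semicontinuity of mutual information gives $\tilde I(L;Y\mid G)\le\liminf_{\delta\downarrow0}\tilde I(L;Y_\delta\mid G)$. Lemma 8 and (9) now give the result. ∎

## 6. Proof of Theorem 2

### Part (a)

This is the standard argument for almost-sure injectivity [6,7]. Choose $d\in(d_*,\rho)$, and take $n$ so large that $m>dn$. Call a dyadic cube of side $2^{-j}$ *heavy* if its $P^n$-mass is at least $2^{-jdn}$. There are at most $2^{jdn}$ such cubes. Let $\mathcal H$ be the set of points lying in infinitely many heavy cubes. By Lemma 5(b), $P^n(\mathcal H)\to1$.

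Fix $x$ and an integer $M$. Suppose that $\|G\|\le M$, and that some $z\in\mathcal H$ has $Gz=Gx$ and $|z-x|\ge2/M$. Then for infinitely many $j$, the center $c$ of a heavy cube of side $2^{-j}$ satisfies
$$|c-x|\ge1/M,\qquad|G(c-x)|\le M\sqrt n\,2^{-j}.$$
At level $j$ this has probability at most $C_{n,M}2^{j(dn-m)}$, which is summable. By Borel–Cantelli and Fubini, almost surely no $z\in\mathcal H\setminus\{X\}$ has $Gz=GX$.

A sample $X'$ from the posterior satisfies $GX'=GX$ and has law $P^n$. So $X'=X$ with probability tending to $1$.

### Part (b)

Write $Z=Z_s$, and let $\iota$ be an independent uniform index in $\{1,\dots,n\}$. Define
$$\pi^Vf=\mathbb E[f(X_\iota)\mid G,Y,V,\iota],\qquad\pi_zf=\mathbb E[f(X_0)\mid Z=z].$$
For bounded measurable $f$, the function $z\mapsto\pi_zf$ is continuous. We first add a little side information, a familiar device [15], and then remove it.

**Step 1: posterior entropies.** Fix a measurable $f:\mathbb R\to[0,1]$. Using fresh randomness, draw bits $T_i\sim\mathrm{Bernoulli}(f(X_i))$, and a set $O$ containing each index independently with probability $\eta$. Let the label $L_i$ be $T_i$ for $i\in O$, and an erasure symbol otherwise.

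Put $w(r)=I(T_0;Z_r)$, which is bounded and continuous. Then $I(L_0;Z_r)=\eta w(r)$. If $s_\eta$ minimizes $\Phi_\rho-\eta w$, the limit in (7) lies between $\eta w(s)$ and $\eta w(s_\eta)$. By Lemma 6(b) and uniqueness of $s$, we have $s_\eta\to s$ as $\eta\to0$. Since
$$H(L\mid G,Y,O)=\eta nH(T_0)-I(L;Y\mid G),$$
we obtain
$$\lim_{\eta\downarrow0}\lim_n\frac{H(L\mid G,Y,O)}{\eta n}=H(T_0\mid Z)=\mathbb EH_b(\pi_Zf). \tag{10}$$

For any small side information $V$, subadditivity of entropy gives
$$H(L\mid G,Y,O)\le H(V)+\eta n\,\mathbb EH_b(\pi^Vf). \tag{11}$$
In the other direction, the chain rule and concavity of $H_b$ give
$$H(L\mid G,Y,O)\ge\eta\sum_iH\big(T_i\mid G,Y,(L_j)_{j\ne i}\big)\ge\eta n\,\mathbb EH_b(\pi^Lf). \tag{12}$$

Let $f_1,f_2,\dots$ be dense in $L^1(P)$ among the $[0,1]$-valued functions. For each $K$, reveal the labels of $f_1,\dots,f_K$, with $\eta$ so small that two conditions hold. First, their total entropy is at most $n/K$. Second, for each of these functions, the inner limit in (10) is within $1/K$ of the right side. Letting $K=K(n)$ grow slowly enough defines small side information $V^\circ$, generated from $X$ and independent coins.

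Let $V$ be any small side information that includes $V^\circ$. For each $f_j$, (11) gives the lower bound, and (12) with concavity gives the upper bound, in
$$\mathbb EH_b(\pi^Vf)\to\mathbb EH_b(\pi_Zf). \tag{13}$$
Conditional expectation is an $L^1$ contraction, so (13) extends to every measurable $f:\mathbb R\to[0,1]$.

**Step 2: posterior laws.** Keep such a $V$. Apply (13) to $(1+tf)/2$, for $0\le t\le1$, and use
$$H_b\Big(\frac{1+u}2\Big)=\log2-\sum_{j\ge1}\frac{u^{2j}}{2j(2j-1)}.$$
Comparing coefficients in $t$, every subsequential limit law of $\pi^Vf$ has the same even moments as $\pi_Zf$. Both laws live on $[0,1]$, so they coincide.

By affine scaling and $L^1$ approximation, $\pi^Vf\Rightarrow\pi_Zf$ for all $f\in L^1(P)$. By linearity and the Cramér–Wold theorem, this holds jointly for finitely many $f$. By $L^2$ approximation, second moments converge for $f\in L^2(P)$. In particular, with $\mathrm{id}(x)=x$,
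$$\mathbb E(X_\iota-\pi^V\mathrm{id})^2\to\operatorname{mmse}(s). \tag{14}$$

**Step 3: the posterior mean does not need $V$.** Let $\hat X=\mathbb E[X\mid G,Y]$. We claim that
$$\limsup_n\frac1n\mathbb E|X-\hat X|^2\le\operatorname{mmse}(s). \tag{15}$$

Take $\rho'<\rho$ such that $\Phi_{\rho'}$ has a unique minimizer $s'$. Split $G$ into its first $m'=\lfloor\rho'n\rfloor$ rows $G'$ and its remaining rows $G''$. Let $V'$ be the side information from Step 1 at rate $\rho'$, and put
$$x^v=\mathbb E[X\mid G',G'X,V'=v].$$
By (14), $\mathbb E|X-x^{V'}|^2/n\to\operatorname{mmse}(s')$. Since $H(V')=o(n)$, some fixed set of $e^{o(n)}$ values contains $V'$ with probability tending to $1$. Among these values, select the $v$ minimizing $|G''X-G''x^v|$. This choice uses only $(G,Y)$.

Given $(X,G',V')$, the variable $|G''(X-x^v)|^2$ has the law of $n^{-1}|X-x^v|^2\chi^2_{m-m'}$. Exponential concentration and a union bound show that, with probability tending to $1$, the selected vector has squared error at most $(1+o(1))|X-x^{V'}|^2$.

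Project the selected vector onto the ball $\{|x|^2\le(\mathbb EX_0^2+1)n\}$. This does not increase the error when $X$ lies in the ball, and it makes the normalized squared error uniformly integrable. So the left side of (15) is at most $\operatorname{mmse}(s')$. As $\rho'\uparrow\rho$, Lemma 6(b) and uniqueness give $s'\to s$. This proves (15).

By (14), (15) and orthogonality,
$$\mathbb E(\pi^V\mathrm{id}-\hat X_\iota)^2\to0. \tag{16}$$

**Step 4: neither do the posterior marginals.** The map $z\mapsto\pi_z\mathrm{id}$ has derivative $\sqrt s\operatorname{Var}(X_0\mid Z=z)>0$. It is therefore a homeomorphism onto an open interval. Let $\hat Z$ be the preimage of $\hat X_\iota$, or $0$ if there is none.

By Step 2, (16) and the continuous mapping theorem, $(\hat Z,\pi^Vf)\Rightarrow(Z,\pi_Zf)$. So for every bounded measurable $f$,
$$\hat Z\Rightarrow Z,\qquad\mathbb E|\pi^Vf-\pi_{\hat Z}f|\to0. \tag{17}$$
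The variable $\hat Z$ is a function of $(G,Y,\iota)$. Hence (17) holds for *every* small side information $V$, including none: apply it to $(V,V^\circ)$ and take the conditional expectation given $(G,Y,V,\iota)$.

**Step 5: conditioning on an event changes nothing.** Let $\mathcal A_n$ be events independent of $\iota$, with probability at least $c>0$. We show that $\hat Z\Rightarrow Z$ also conditionally on $\mathcal A_n$. The argument is an asymptotic form of Basu's theorem [16].

Any subsequential limit of the conditional laws has a density $u\le1/c$ with respect to the law of $Z$. Apply (17) with $V=\mathbf 1_{\mathcal A_n}$. Along the subsequence, for bounded $f$,
$$\mathbb E[f(X_\iota)\mid\mathcal A_n]=\mathbb E[\pi^Vf\mid\mathcal A_n]\to\mathbb E[u(Z)\pi_Zf]=\mathbb E[u(Z)f(X_0)].$$
By the law of large numbers, the left side also tends to $\mathbb Ef(X_0)$. Therefore
$$\mathbb E\,u(\sqrt s\,x+N)=1\qquad\text{for $P$-almost every }x.$$
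This expectation is real analytic in $x$. Since $d_*>0$, Lemma 5(a) shows that $P$ is not carried by a countable set. So the identity holds for all $x$. Completeness of the Gaussian location family gives $u=1$ almost everywhere.

**Step 6: losses.** By fixing its best random seed, we may assume that the estimator is a function of $(G,Y,V)$. Let $\mathcal A_n$ be the event that its average loss is at most $r_*-\gamma$. Suppose that $\Pr(\mathcal A_n)\ge c>0$ along a subsequence, and add $\mathbf 1_{\mathcal A_n}$ to $V$. By (17) and Step 5,
$$r_*-\gamma\ge\mathbb E[\ell(X_\iota,a_\iota)\mid\mathcal A_n]\ge\mathbb E\big[\min_a\pi^V\ell(\cdot,a)\mid\mathcal A_n\big]\to\mathbb E\min_a\pi_Z\ell(\cdot,a)=r_* .$$
This contradiction proves the converse.

By (17) with no side information, the expected average loss of the coordinatewise Bayes rule tends to $r_*$. That loss is bounded, and we have just shown that it exceeds $r_*-\gamma$ with probability tending to $1$, for every $\gamma>0$. It therefore converges to $r_*$ in probability. ∎

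## 7. Proof of Theorem 1

**Reduction to Gaussian samples.** Adding independent rows can only help, so we may take $A$ to have full rank. As information about $U$, the triple $(A,B,ABU)$ is equivalent to the row space of $AB$ together with the projection of $U$ onto it. This row space is uniformly distributed and independent of $U$, as is the row space of $G$. So we may assume that the decoder sees $(G,GU)$.

It remains to pass between $U$, whose support has fixed size, and the i.i.d. vector $X$.

**Converse.** Consider a rate below the claimed threshold. By increasing it, we may assume that it is a rate $\rho$, still below the threshold, at which $\Phi_\rho$ has a unique minimizer $s$. If $\alpha>0$, then $R(s)=\rho<R(s_\alpha)$, so $s<s_\alpha$ and $e(s)>\alpha\Omega$. The last inequality also holds if $\alpha=0$.

Let $n'=n-\lceil n^{2/3}\rceil$. Suppose that we are given $m$ Gaussian samples of $X\sim P^{n'}$ and the small side information $V=|\operatorname{supp}X|$. With probability tending to $1$, we have $0\le k-V\le n-n'$.

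On this event, append $n-n'$ known coordinates, of which $k-V$ are drawn from $F$ and the others are zero. Append fresh Gaussian columns to the matrix, update the samples, and permute all coordinates uniformly. The result has exactly the law of $(G,GU)$, up to a known scaling.

A successful decoder for $U$ thus estimates the support of $X$ with at most $\alpha k=(\alpha\Omega+o(1))n'$ errors. Apply Theorem 2(b) with $\ell(x,a)=|a-\mathbf 1\{x\ne0\}|$ and $a\in\{0,1\}$, for which $r_*=e(s)$. The success probability tends to $0$.

**Achievability.** Fix a small $\beta\in(0,\min\{\rho,1\})$ and put $n'=\lfloor(1-\beta)n\rfloor$. Project the samples onto the orthogonal complement of the last $n-n'$ columns of $G$. This gives independent Gaussian samples of $(U_1,\dots,U_{n'})$ at asymptotic rate $(\rho-\beta)/(1-\beta)$.

The law of these $n'$ coordinates has density at most
$$\frac{\max_j\Pr\{\mathrm{Bin}(n-n',\Omega)=j\}}{\Pr\{\mathrm{Bin}(n,\Omega)=k\}}=O(1)$$
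with respect to $P^{n'}$. So a decoder whose failure probability vanishes under $P^{n'}$ also has vanishing failure probability here.

If $\rho>d_*$, take $\beta$ so small that the new rate exceeds $d_*$. By Theorem 2(a) we recover the first $n'$ coordinates exactly. We then solve a full-rank linear system for the other $n-n'\le m$ coordinates. This achieves distortion $0$.

If $R(s_\alpha)<\rho\le d_*$, choose $\rho'\in(R(s_\alpha),\rho)$ at which $\Phi_{\rho'}$ has a unique minimizer $s$. Then $s>s_\alpha$, so $e(s)<\alpha\Omega$. Take $\beta$ so small that the new rate exceeds $\rho'$ and $e(s)+\beta<\alpha\Omega$. Apply Theorem 2(b) at rate $\rho'$ to the first $n'$ coordinates, and guess the rest. With probability tending to $1$, there are at most $(e(s)+\beta+o(1))n<\alpha k$ errors. ∎

## 8. Consequences and the counterexample

**Proof of Corollary 3.** (a) By Lemmas 5(a) and 6(a), $R\le d_I=d_*$.

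(b) Here $R\le d_I=d_*=\Omega$. If $s\le s_\alpha$ minimizes $\Phi_\Omega$, then $R(s)=\Omega$, and so $R(s_\alpha)=\Omega$.

Conversely, suppose that $R(s_\alpha)=\Omega$. Let $s\le s_\alpha$ be the smallest point with $R(s)=\Omega$; it is positive by Lemma 6(c). The function $J^c$ is not affine near $\log s$, so it touches $J$ there. Its tangent has slope $\Omega$ and lies below $J$. Hence $s$ minimizes $\Phi_\Omega$.

(c) Put $\lambda=\log\frac{1-\Omega}\Omega>0$ and $z_0^2=(1+s)(2\lambda+\log(1+s))/s$. The optimal test declares $X_0\ne0$ when $|Z_s|>z_0$, and
$$\Omega-e(s)=(1-\Omega)\int_{|z|>z_0}\frac{e^{-z^2/2}}{\sqrt{2\pi}}\Big(e^{s(z^2-z_0^2)/(2+2s)}-1\Big)dz .$$
For small $s$, this lies between $cs\,e^{-(z_0+2)^2/2}$ and $e^{-z_0^2/(2+2s)}$. Thus $\log(\Omega-e(s))\sim-\lambda/s$, and $s_\alpha\sim\lambda/\log\frac1{1-\alpha}$. Part (a) and Lemma 6(c) give the order of $\rho^*(\alpha)$.

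In (1) we have $\theta=1$. The expansion
$$(1-1/r)\log(1-r)=1-\sum_{j\ge1}\frac{r^j}{j(j+1)}$$
shows that the left side of (1) is at least $\rho^2(1-\Omega)/(4\Omega)$. The right side is $O(1-\alpha)$. ∎

**Proof of Proposition 4.** Put $j_0=0$ and $j_r=r!$ for $r\ge1$. Declare each block of digit positions $(j_{r-1},j_r]$ *active* independently with probability $p$. Let the digits $b_j$ be independent fair bits in active blocks, and $0$ in the other blocks. Let $F$ be the law of $1+\sum_jb_j2^{-j}$.

Conditioning on whether $X_0=0$ and on which blocks are active gives $H(\lfloor2^jX_0\rfloor)\ge\Omega pj\log2$. By the proof of Lemma 5(a), $d_I\ge p\Omega$. Hence $R>0$ by Lemma 6(c).

Fix $n$. By Borel–Cantelli, almost surely there are infinitely many $r$ for which block $r$ is inactive in all the nonzero coordinates of $X$. For such $r$ and every $i$,
$$P(Q_{j_r}(X_i))\ge\min(\Omega,1-\Omega)\,\min(p,1-p)^r\,2^{-j_{r-1}}=2^{-o(j_r)}.$$
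So $D_n=0$ almost surely, and $d_*=0$. Theorem 1 gives $\rho^*(0)=0$, and hence $\rho^*\equiv0$. ∎

For this law the zero-noise and large-$n$ limits do not commute. Take $L_i=\mathbf 1\{X_i\ne0\}$ and $0<\rho<d_I$. Exact recovery and Fano's inequality give $I(L;Y\mid G)/n\to H_b(\Omega)$. The iterated limit (8), however, is at most $I(L_0;Z_{s_1})<H_b(\Omega)$, where $s_1$ attains the second minimum in (7).
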